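\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Shatz stratification in non-compact K\"ahler geometry]
{Analyticity and finiteness of the Shatz stratification in non-compact K\"ahler geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

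\begin{document}

\begin{abstract}
Let a complex reductive group act holomorphically, with a moment map $\mu$, on a K\"ahler manifold $F$. For energy complete actions, Bruasse and Teleman partitioned $F$ according to optimal destabilizing vectors. We assume only that $\|\mu\|$ attains its infimum on every orbit closure, which we show to be equivalent to the convergence of the gradient flow of $\|\mu\|^2$. Using Kiselman's minimum principle and Siu's theorem, we prove that every connected stratum has analytic closure. It follows that the strata are locally Zariski closed if and only if their components form a locally finite family. This holds if $F$ is weakly pseudoconvex. If the even Betti numbers of $F$ are finite, there are finitely many strata, with an explicit bound, and Kirwan surjectivity holds. In the last section we construct an energy complete $\C^*$-action on a surface for which local finiteness and the Zariski openness of the semistable locus fail, and, after a shift of $\mu$, so does Kirwan surjectivity.
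\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Shatz \cite{Sh}, the Harder--Narasimhan type divides the base of an algebraic family of vector bundles into finitely many locally closed subvarieties. Kirwan \cite{Ki} and Ness \cite{Ne} studied the corresponding stratification for an action of a reductive group $G$ on a projective manifold, and Kirwan also treated compact K\"ahler manifolds. The strata can be defined either by optimal destabilizing vectors or by the gradient flow of $\|\mu\|^2$, where $\mu$ is the moment map.

Bruasse and Teleman \cite{BT} carried the first definition over to non-compact K\"ahler manifolds $F$, for actions which are energy complete in the sense of \cite{Te}. Their main result \cite[Theorem 5.4]{BT} is a partition of $F$ into $G$-invariant \emph{subsets}, together with maps to Hamiltonian quotients by smaller groups. They expect that, for a large class of actions, the partition is locally finite, or even finite, and has locally Zariski closed members. The class is not specified there. The purpose of this article is to find out what is true.

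Several parts of the theory have been extended since. The existence and uniqueness of the optimal vector are now known to be properties of convex functions on Hadamard manifolds \cite{KLM,HS}. Heinzner, Schwarz and St\"otzel \cite{HSS} attached a submanifold, called a pre-stratum, to each critical type of $\|\mu\|^2$, and showed that the pre-strata cover $F$ when $\mu$ is proper. For non-proper $\mu$, linear actions are treated in \cite{HW,Ho}. The closest work to ours is that of Paradan and Ressayre \cite{PR}. They prove the convergence of the flow, and the smoothness and finiteness of the stratification, when $F$ is the product of a representation and a compact K\"ahler manifold.

On a general $F$ the difficulty lies at the boundary of a stratum. A locally closed complex submanifold, such as the graph of $e^{1/z}$, need not have analytic closure. For $\C^*$-actions on compact K\"ahler manifolds this behaviour was excluded by Carrell--Sommese \cite{CS} and Fujiki \cite{Fu}. In the non-compact case the closures of single orbits are known to be analytic \cite{GMO}. For strata, however, there is no compactification to appeal to. An induction on the strata is not available either, since they can form infinite descending chains.

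We call an action \emph{tame} if $\|\mu\|$ attains its infimum on every orbit closure. Energy complete actions and actions with proper moment map are tame. Tameness is equivalent to the existence of the semistable limit points of \cite{BT}, and also to the convergence of the gradient flow (Theorem \ref{tame}). Our strata record the degree of instability as well as the direction of the optimal vector, so they refine those of \cite{BT}. The main result (Theorem \ref{main}) requires no further assumption:

\medskip
{\it For a tame action on any K\"ahler manifold, the closure of each connected component $X$ of a stratum is an irreducible analytic subset. The boundary $\overline X\setminus X$ is closed, and is a countable union of analytic subsets of smaller dimension.}
\medskip

The proof uses pluripotential theory. By Kiselman's minimum principle \cite{Kis}, a partial Legendre transform of the integral of the moment map is quasi-plurisubharmonic on all of $F$. We bound its Lelong numbers from below along the stratum. Siu's theorem \cite{Siu} then produces the required analytic set. For earlier uses of plurisubharmonic potentials in this subject, see \cite{HH}.

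This result allows us to answer the questions raised in \cite{BT} (Theorems \ref{equiv}, \ref{bound}, \ref{criteria} and \ref{counter}). Here $K$ is a maximal compact subgroup of $G$.

\medskip
{\it The strata of a tame action are locally Zariski closed if and only if their components form a locally finite family. This is the case if $F$ is weakly pseudoconvex. There are at most $\dim H^{2d}_K(F;\Q)$ components of codimension $d$. Hence, if the even Betti numbers of $F$ are finite, the stratification is finite, and it is then equivariantly perfect. Energy completeness alone implies neither local finiteness, nor local Zariski closedness, nor Kirwan surjectivity.}
\medskip

We begin by recalling the facts we need about optimal vectors and the gradient flow. Section 3 describes the tame points and the strata they form. Apart from the statements on the flow, that section is close to \cite{Ki} and \cite{HSS}; we include short proofs of the precise forms used later. Section 4 proves the main theorem, Section 5 deals with finiteness, and Section 6 contains the counterexamples.

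\section{Background}

\subsection{The maximal weight map and optimal vectors}

Throughout, $G$ is a connected complex reductive group acting holomorphically on a connected complex manifold $F$. We fix a maximal compact subgroup $K$, a $K$-invariant K\"ahler metric $h$, not necessarily complete, and a moment map $\mu$. Analytic subsets are always closed, and cohomology has rational coefficients.

Put $\p=i\kk$ and fix a $K$-invariant inner product on $\p$. We view $\mu$ as a $K$-equivariant map $F\to\p$ such that, for $s\in\p$, the gradient of $\mu^s:=\langle\mu,s\rangle$ is the vector field $s^\sharp$ generated by $s$. With $\omega=h(J\cdot,\cdot)$ and $d^cu=-du\circ J$, this reads
\begin{equation}\label{moment}
\iota_{s^\sharp}\omega=d^c\mu^s .
\end{equation}
Let $Z(s)$ be the centralizer of $s$ in $G$, let $K_s=K\cap Z(s)$, and let $T_s$ be the compact torus $\overline{\exp(i\R s)}$. The parabolic subgroup
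$$G(s)=\{g\in G\mid \lim_{t\to+\infty}e^{ts}ge^{-ts}\text{ exists}\}$$
is connected, and the limits in its definition lie in $Z(s)$. One has $G=KG(s)$ and $K\cap G(s)=K_s$.

The function $t\mapsto\mu^s(e^{ts}f)$ has derivative $|s^\sharp|^2\ge0$. Put
$$\lambda(s,f)=\sup_t\mu^s(e^{ts}f)\in\R\cup\{\infty\},\qquad m(f)=\inf_{g\in G}\|\mu(gf)\| .$$
Then $\lambda$ is lower semicontinuous, while $m$ is $G$-invariant and upper semicontinuous. In particular $F_{\ge c}:=\{m\ge c\}$ is closed. The sets $F_{>c}$, $F_{<c}$, $F_{\le c}$ are defined similarly.

The space $M=K\backslash G$ is a Hadamard manifold, on which $G$ acts isometrically from the right. Its geodesics are the curves $Ke^{ts}g$. The integral of the moment map \cite[Lemma on $\Psi$ in \S2.2]{BT} gives, for each $f$, a smooth convex function $\Psi_f$ on $M$ with
$$\tfrac{d}{dt}\Psi_f(Ke^{ts}g)=\mu^s(e^{ts}gf).$$
Thus $m(f)=\inf|\nabla\Psi_f|$, and $\lambda(s,f)$ is the asymptotic slope of $\Psi_f$ along $Ke^{ts}$.

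For any smooth convex function $\Psi$ on a Hadamard manifold, the asymptotic slope along a unit speed ray is at least $-\inf|\nabla\Psi|$. If this infimum is positive, equality holds for exactly one ray from a given point. See \cite[Proposition 2.1, Lemma 2.2, Theorem 3.1]{HS}, which builds on \cite{KLM}. In our situation this gives:

\begin{proposition}\label{optimal}
For all $f\in F$ and $s\in\p$ one has $\lambda(s,f)\ge-m(f)\|s\|$. There is a unique $\xi(f)\in\p$ with $\|\xi(f)\|=m(f)$ and $\lambda(\xi(f),f)=-m(f)^2$.
\end{proposition}

We call $\xi(f)$ the \emph{optimal destabilizing vector} of $f$. The one in \cite{BT} is $\xi(f)/m(f)$. Clearly $\xi(kf)=\Ad_k\xi(f)$ for $k\in K$, and
\begin{equation}\label{test}
\lambda(s,f)\le-\|s\|^2\ \Longrightarrow\ m(f)\ge\|s\|,\text{ with equality only if }\xi(f)=s .
\end{equation}

A point $f$ is \emph{semistable} if $\overline{Gf}$ meets $\mu^{-1}(0)$. It is \emph{analytically semistable} if $\lambda(\cdot,f)\ge0$, that is, if $m(f)=0$. The set $F^{ss}$ of semistable points is always open, and has a complex analytic quotient $F^{ss}/\!\!/G$ homeomorphic to $\mu^{-1}(0)/K$ \cite{HL}.

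The action is \emph{energy complete} if $\lim_{t\to\infty}e^{ts}f$ exists whenever $\lambda(s,f)<\infty$. In this case analytically semistable points are semistable \cite{Te}.

\subsection{The gradient flow}

Let $E=\frac12\|\mu\|^2$. Its gradient at $f$ is $\mu(f)^\sharp_f$. Let $\phi_t$ be the flow of $-\nabla E$. The following lifting argument is taken from \cite{ChS,GRS}.

\begin{lemma}\label{lift}
The flow $\phi_t$ exists for all $t\ge0$ and preserves the $G$-orbits. For each $g\in G$ there is a compact set $B\subset G$ such that $\phi_t(gf)\in B\phi_t(f)$ for all $f$ and all $t\ge0$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a solution in $G$ of $\dot\gamma\gamma^{-1}=-\mu(\gamma f)$. Then $\gamma(t)f=\phi_t(\gamma(0)f)$, and $K\gamma$ is a negative gradient line of $\Psi_f$. Its speed $\|\mu(\gamma f)\|$ does not increase. Since $M$ is complete and $K$ is compact, $\gamma$ exists for all $t\ge0$.

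Let $\gamma_1,\gamma_2$ be the solutions starting at $1$ and $g$. By the first variation formula and the convexity of $\Psi_f$, the distance $d(K\gamma_2,K\gamma_1)=d(K\gamma_2\gamma_1^{-1},K)$ does not increase. Take $B=\{b\mid d(Kb,K)\le d(Kg,K)\}$.
\end{proof}

The next lemma is the local part of the argument of \L ojasiewicz and Duistermaat, see \cite{Le}.

\begin{lemma}\label{loj}
Let $x$ be a critical point of $E$ and $U$ a neighbourhood of $x$. There are neighbourhoods $U'\subset N\subset U$ of $x$, with $N$ compact, and a compact set $\Sigma\subset\{E<E(x)\}$, with the following property. A trajectory starting in $U'$ either meets $\Sigma$, or stays in $N$ and converges to a critical point at which $E=E(x)$.
\end{lemma}

\begin{proof}
By the local normal form for moment maps, $E$ is real analytic in suitable coordinates near $x$ \cite[\S2]{Le}. So on a small compact ball $N$ of radius $2r$ about $x$ we have
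$$|\nabla E|\ge C|E-E(x)|^\theta,\qquad C>0,\quad 0<\theta<1 .$$
Hence an arc of a trajectory in $N\cap\{|E-E(x)|\le\eps\}$ has length at most $C^{-1}\int_{-\eps}^{\eps}|u|^{-\theta}du$. Choose $\eps>0$ so that this is less than $r$, and put
$$U'=\{d(\cdot,x)<r,\ |E-E(x)|<\eps\},\qquad\Sigma=N\cap\{E\le E(x)-\eps\}.$$
A trajectory from $U'$ which avoids $\Sigma$ cannot leave $N$, and has finite length. Its limit is a critical point in $N$, where $E=E(x)$ by the inequality.
\end{proof}

\section{Tame points and their strata}

\subsection{The attracting manifold of a vector}

Fix $s\in\p$ and put $c=\|s\|$. Define
$$V_s=\{s^\sharp=0,\ \mu^s=-c^2\},\qquad C_s=V_s\cap\mu^{-1}(-s),\qquad Y_s=\{\lambda(s,\cdot)\le-c^2\}.$$
The set $V_s$ is a union of components of the fixed locus of $T_s$. It is therefore a closed $Z(s)$-invariant complex submanifold. The sets $C_s$, $s\in\p$, partition the critical set of $E$. The set $Y_s$ is closed, invariant under $e^{\R s}$, and contained in $F_{\ge c}$.

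Let $V_s^+\subset Y_s$ be the set of those $f$ for which $\pi_s(f):=\lim_{t\to\infty}e^{ts}f$ exists and lies in $V_s$. Near $x\in V_s$ the action of $T_s$ can be linearized holomorphically. This gives a \emph{linear chart} $w=(w_-,w_0,w_+)$ centred at $x$, in which $s^\sharp$ is a diagonal linear vector field. Its eigenvalues on the three blocks are negative, zero and positive respectively.

\begin{lemma}\label{cell}
Near the centre of a linear chart, $Y_s=V_s^+=\{w_+=0\}$. Hence $V_s^+$ is open in $Y_s$ and is a locally closed complex submanifold of $F$. The map $\pi_s:V_s^+\to V_s$ is a holomorphic fibre bundle whose fibres are affine spaces.
\end{lemma}

\begin{proof}
Fix a small $r>0$. A point $(0,0,w_+)$ with $|w_+|=r$ flows to $x$ as $t\to-\infty$, so $\mu^s>-c^2$ there. By compactness there is $r'>0$ such that $\mu^s>-c^2$ on $\{|w_-|,|w_0|<r',\ |w_+|=r\}$.

Let $D=\{|w_-|,|w_0|<r',\ |w_+|<r\}$. A point of $D$ with $w_+\ne0$ flows into the preceding set, so it is not in $Y_s$. A point with $w_+=0$ converges to $(0,w_0,0)\in V_s$. This proves the first assertion.

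Every point of $V_s^+$ is carried into such a $D$ by some $e^{ts}$, which gives the second. Finally, let $\Lambda$ be the matrix of $s^\sharp$. Then $f\mapsto e^{-t\Lambda}w(e^{ts}f)$, $t\gg0$, trivializes $\pi_s$ over $\{|w_0|<r'\}$.
\end{proof}

On $V_s$ the values of $\mu$ commute with $s$, and $\mu+s$ is a moment map for the action of $Z(s)$ on $V_s$. Its zero set is $C_s$. Let $V_s^{ss}$ be its semistable locus, and put
$$\Z_s=\pi_s^{-1}(V_s^{ss}),\qquad\X_s=K\Z_s .$$
Then $\Z_s$ is open in $Y_s$, and $k\Z_s=\Z_{\Ad_ks}$ for $k\in K$. For $p\in G(s)$ we have $\pi_s(pf)=(\lim e^{ts}pe^{-ts})\pi_s(f)$. So $\Z_s$ is $G(s)$-invariant, and $\X_s=G\Z_s$. The non-empty sets $\X_s$ will be called the \emph{strata}; they are the pre-strata of \cite{HSS}. Note that $\X_0=F^{ss}$.

\begin{lemma}\label{local}
Every $x\in C_s$ has a neighbourhood $U$ with $U\cap F_{\ge c}\subset\X_s$.
\end{lemma}

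\begin{proof}
Let $f_n\to x$ with $m(f_n)\ge c$, and put $s_n=\xi(f_n)$. We show that $f_n\in\X_s$ for large $n$. From $\langle\mu(f_n),s_n\rangle\le\lambda(s_n,f_n)=-\|s_n\|^2$ we get
$$\|\mu(f_n)+s_n\|^2\le\|\mu(f_n)\|^2-\|s_n\|^2\le\|\mu(f_n)\|^2-c^2\longrightarrow0 .$$
Thus $s_n\to s$. Let $\p_s$ be the centralizer of $s$ in $\p$. The map $K\times\p_s\to\p$, $(k,u)\mapsto\Ad_ku$, is a submersion at $(1,s)$. After replacing $f_n$ by $k_nf_n$ with $k_n\to1$, we may therefore assume $s_n\in\p_s$.

Now $\mathrm{pr}_{\p_s}\circ\mu+s$ is a moment map for the action of $Z(s)$ on all of $F$, and it vanishes at $x$. For large $n$ the point $f_n$ is semistable for it. Proposition \ref{optimal}, applied to this action, gives
$$0\le\lambda(s_n,f_n)+\langle s,s_n\rangle=-\|s_n\|^2+\langle s,s_n\rangle .$$
Hence $\|s_n-s\|^2\le c^2-\|s_n\|^2\le0$. So $s_n=s$ and $f_n\in Y_s$. Since $\Z_s$ is a neighbourhood of $x$ in $Y_s$, it contains $f_n$ for large $n$.
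\end{proof}

\subsection{Tame points}

\begin{definition}
A point $f$ is \emph{tame} if $\|\mu(x)\|=m(f)$ for some $x\in\overline{Gf}$. The action is \emph{tame} if all points are.
\end{definition}

\begin{theorem}\label{tame}
Let $f\in F$ and $s=\xi(f)$. The following are equivalent:
\begin{enumerate}
\item $f$ is tame;
\item $f\in\Z_s$, that is, $\lim_{t\to\infty}e^{ts}f$ exists and lies in $V_s^{ss}$;
\item $\phi_t(f)$ converges as $t\to\infty$.
\end{enumerate}
In this case $\lim\phi_t(f)\in KC_s$. Moreover, for every $u\in\p$, one has $\xi=u$ on $\Z_u$.
\end{theorem}

\begin{proof}
If $f\in\Z_u$, then $f\in Y_u$ and $\overline{Gf}$ meets $C_u$. By \eqref{test}, $m(f)=\|u\|$ and $\xi(f)=u$, and $f$ is tame. This proves the last assertion and (2)$\Rightarrow$(1).

(1)$\Rightarrow$(2). Let $x\in\overline{Gf}$ with $\|\mu(x)\|=m(f)$. Then $x$ minimizes $E$ on $Gx$. As $\nabla E$ is tangent to the orbits, $x$ is critical, so $x\in C_u$ for $u=-\mu(x)$. By Lemma \ref{local}, $Gf$ meets $\X_u$. Hence $f\in\Z_{\Ad_ku}$ for some $k\in K$, and $\Ad_ku=s$. In particular $x\in KC_s$.

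(1)$\Rightarrow$(3). Apply Lemma \ref{loj} at the same $x$, and choose $g$ with $gf\in U'$. Since $E\ge E(x)$ on $Gf$, the trajectory of $gf$ stays in $N$. By Lemma \ref{lift} the trajectory of $f$ is then relatively compact. Let $y$ be a cluster point. It is critical, and $E\ge E(y)$ along the trajectory. Lemma \ref{loj}, applied at $y$, gives convergence.

(3)$\Rightarrow$(1). The limit $y\in\overline{Gf}$ is critical. Thus $y\in\Z_{-\mu(y)}$ and $m(y)=\|\mu(y)\|$. For any $g$, Lemma \ref{lift} shows that $\phi_t(gf)$ has a cluster point in $Gy$. Hence $\|\mu(gf)\|\ge m(y)$. So $m(f)=\|\mu(y)\|$, and we may take $x=y$ above.
\end{proof}

\begin{corollary}
An action which is energy complete, or has a proper moment map, is tame.
\end{corollary}

\begin{proof}
The second case is obvious. In the first, let $s=\xi(f)$. If $s=0$, then $f$ is semistable by \cite{Te}. If $s\ne0$, then \cite[Theorem 5.1]{BT} states that $\pi_s(f)$ exists and is analytically semistable for the action of $Z(s)$ on $V_s$ with moment map $\mu+s$. Since $V_s$ is closed, this action is energy complete. So $\pi_s(f)\in V_s^{ss}$ by \cite{Te}.
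\end{proof}

The converse is false. Let $\C^*$ act on itself, with a Fubini--Study metric and a moment map with image $(-1,1)$. This action is tame, but has neither property.

\begin{proposition}\label{strata}
For any action, $\X_s$ is open in $F_{\ge\|s\|}$ and is a locally closed complex submanifold of $F$. The natural map $a:G\times_{G(s)}\Z_s\to\X_s$ is biholomorphic. The flow $\phi_t$ defines a $K$-equivariant deformation retraction of $\X_s$ onto $KC_s$.
\end{proposition}

\begin{proof}
Every orbit in $\X_s$ has a point of $C_s$ in its closure, so openness follows from Lemma \ref{local}.

The source of $a$ equals $K\times_{K_s}\Z_s$. Since $\xi(kf)=\Ad_ks$ for $f\in\Z_s$, the map $a$ is bijective. By \eqref{test}, $\Z_s=\X_s\cap Y_s$ is closed in $\X_s$. As $K$ is compact, $a$ is a homeomorphism.

We check that $a$ is an immersion at $[1,x]$ for $x\in C_s$. The point $x$ is critical for $\mu^s$, and is a maximum of $\mu^s$ on $\Z_s$. So the Hessian of $\mu^s$ is non-positive on $T_x\Z_s$. For $b\in\kk$, the function $\mu^s(e^{tb}x)=-\langle\Ad_{e^{tb}}s,s\rangle$ has second derivative $\|[b,s]\|^2$ at $t=0$. Hence $b^\sharp_x\in T_x\Z_s$ implies $[b,s]=0$, as required.

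The set where $a$ is not an immersion is closed and $G$-invariant. If it contained $[1,f]$, it would contain $[1,\pi_s(f)]$, and then $[1,x]$ for some $x\in C_s$. So it is empty, and $a$ is a holomorphic embedding.

It remains to prove that $\phi:[0,\infty]\times\X_s\to\X_s$ is continuous at $(\infty,f)$. Apply Lemma \ref{loj} to any neighbourhood $U$ of $\phi_\infty(f)$. For some $t_0$ and all $f'\in\X_s$ near $f$, we have $\phi_{t_0}(f')\in U'$. Since $\X_s$ does not meet $\Sigma$, we get $\phi_t(f')\in N\subset U$ for $t_0\le t\le\infty$.
\end{proof}

\section{The closure of a stratum. The Shatz stratification of a tame action}

A connected component $X$ of a stratum will be called a \emph{connected stratum}. We write $m(X)$ for the value of $m$ on it, and $d(X)$ for its complex codimension. By Proposition \ref{strata}, $X$ is open in $F_{\ge m(X)}$. Since $G$ and $G(s)$ are connected, $X=GZ$ for a $G(s)$-invariant component $Z$ of $\Z_s$.

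There are only countably many connected strata. Indeed, fix a countable base of $F$. For each $X$ it has a member $U$ with $\emptyset\ne U\cap F_{\ge m(X)}\subset X$. This $U$ determines $X$, because $X$ contains the points where $m|_U$ is maximal.

\subsection{A Legendre transform and its Lelong numbers}

We use two classical results.

\smallskip\noindent
\emph{Kiselman's minimum principle} \cite{Kis}. Let $U\subset\C^n$ be a ball. Let $u(w,\zeta)$ be plurisubharmonic on $U\times\{\mathrm{Re}\,\zeta>0\}$ and independent of $\mathrm{Im}\,\zeta$. Then $\inf_\zeta u(\cdot,\zeta)$ is plurisubharmonic on $U$, or identically $-\infty$.

\smallskip\noindent
\emph{Siu's theorem} \cite{Siu}. Let $u\not\equiv-\infty$ be plurisubharmonic on a domain. The Lelong number $\nu(u,y)=\liminf_{w\to y}u(w)/\log|w-y|$ does not depend on the coordinates. For $\delta>0$, the set $\{y\mid\nu(u,y)\ge\delta\}$ is analytic.

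\begin{proposition}\label{key}
For any action, every component $Z$ of $\Z_s$ is contained in an analytic subset of $F$ which lies in $Y_s$.
\end{proposition}

\begin{proof}
Put $c=\|s\|$, and define on $F\times\C$, with $\zeta=t+i\theta$,
$$\sigma(f,\zeta)=e^{\zeta s}f,\qquad\psi(f,\zeta)=\int_0^t\mu^s(e^{\tau s}f)\,d\tau .$$

\smallskip\noindent
{\bf Claim.} {\it One has $\sigma^*\omega=\mathrm{pr}_F^*\omega+dd^c\psi$.}
\smallskip

Indeed, $\partial_\theta\psi=0$ and $\partial_t\psi=\mu^s\circ\sigma$. Cartan's formula and \eqref{moment} give
$$\iota_{\partial_t}dd^c\psi=d^c(\partial_t\psi)=\sigma^*d^c\mu^s=\iota_{\partial_t}\sigma^*\omega .$$
So the closed form $\sigma^*\omega-dd^c\psi$ is annihilated by $\partial_t$. Being of type $(1,1)$, it is also annihilated by $\partial_\theta$. It is therefore the pull-back of its restriction to $F\times\{0\}$, which is $\omega$. This proves the claim.

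For $\eps>0$ put
$$v_\eps(f)=\inf_{t>0}\big(\psi(f,t)+(c^2-2\eps)t\big).$$
If $\lambda(s,f)>-c^2+2\eps$, the expression in brackets tends to $+\infty$ with $t$. Hence
\begin{equation}\label{polar}
v_\eps(f)=-\infty\ \Longrightarrow\ \lambda(s,f)\le-c^2+2\eps .
\end{equation}
Write $\omega=dd^c\varphi$ on a coordinate ball $U$. By the claim, $\varphi+\psi+(c^2-2\eps)t$ is plurisubharmonic on $U\times\C$. By Kiselman's principle, $\varphi+v_\eps$ is plurisubharmonic or identically $-\infty$ on $U$. As $F$ is connected, the same alternative holds on all coordinate balls.

The manifold $Z$ contains a point $x\in V_s$. Take a linear chart at $x$, and let $\kappa>0$ be an upper bound for the eigenvalues of $s^\sharp$ in it. Define
$$A_\eps=F\ \text{ if }v_\eps\equiv-\infty,\qquad A_\eps=\{y\in F\mid\nu(v_\eps,y)\ge\eps/\kappa\}\ \text{ otherwise}.$$
By Siu's theorem $A_\eps$ is analytic in $F$. Also $v_\eps=-\infty$ on $A_\eps$.

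We show that $Z\subset A_\eps$. Choose $r$ so that the ball $\{|w|\le2r\}$ lies in the chart and $\mu^s\le-c^2+\eps$ on it. Let $y$ be a point with $|y|<r$ and $y_+=0$. Then $|e^{ts}y|<r$ for all $t\ge0$. For $0<|w-y|<r$ put $t_0=\kappa^{-1}\log(r/|w-y|)$. By linearity,
$$|e^{ts}w|\le r+e^{\kappa t}|w-y|\le2r\qquad(0\le t\le t_0).$$
Taking $t=t_0$ in the definition of $v_\eps$, we obtain
$$v_\eps(w)\le-\eps t_0=\frac\eps\kappa\log\frac{|w-y|}{r}.$$
So $y\in A_\eps$. By Lemma \ref{cell}, $A_\eps$ contains a neighbourhood of $x$ in $Z$. Since $Z$ is a connected complex manifold, $Z\subset A_\eps$.

The set $\bigcap_{\eps>0}A_\eps$ is analytic and contains $Z$. By \eqref{polar} it lies in $Y_s$.
\end{proof}

\begin{corollary}\label{hull}
For any action, every connected stratum $X$ is an open subset of an irreducible analytic subset $A_X$ of $F$ with $A_X\subset F_{\ge m(X)}$.
\end{corollary}

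\begin{proof}
Write $X=GZ$ as above, and let $A$ be the smallest analytic subset of $F$ containing $Z$. It is $G(s)$-invariant because $Z$ is. By Proposition \ref{key} it lies in $Y_s$. The set $GA$ is the image of the analytic set
$$\{(gG(s),f)\mid g^{-1}f\in A\}\subset G/G(s)\times F$$
under a proper projection. So $GA$ is analytic by Remmert's theorem.

We have $X\subset GA\subset F_{\ge m(X)}$, so $X$ is open in $GA$. Being a connected submanifold, it lies in one component of the regular locus of $GA$. Let $A_X$ be the closure of this component.
\end{proof}

\subsection{The stratification theorem}

\begin{theorem}\label{main}
Suppose that the action is tame, for instance energy complete.
\begin{enumerate}
\item $F$ is the disjoint union of the countably many strata
$$\X_s=\{f\mid\xi(f)\in\Ad_Ks\}=\{f\mid\lim_{t\to\infty}\phi_t(f)\in KC_s\}.$$
Each is a locally closed complex submanifold isomorphic to $G\times_{G(s)}\Z_s$, and $\pi_s$ induces a $G$-invariant holomorphic surjection $\X_s\to V_s^{ss}/\!\!/Z(s)$.
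\item The closure of every connected stratum $X$ is an irreducible analytic subset of $F$.
\item The boundary of $X$ is closed, and
$$\overline X\setminus X=\overline X\cap F_{>m(X)}=\bigcup_{m(X')>m(X)}\overline X\cap\overline{X'}$$
is a countable union of nowhere dense analytic subsets of $\overline X$.
\item Exactly one connected stratum is open, and it is dense. In particular $F^{ss}$ is either empty, or connected and dense.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) This follows from Theorem \ref{tame} and Proposition \ref{strata}.

(2) Put $A=A_X$ and $c=m(X)$. Remove from the regular locus of $A$ all the sets $A_{X'}$ which do not contain $A$, and call the result $A^\circ$. It is the complement of countably many proper analytic subsets in a connected complex manifold. So it is dense in $A$, by Baire's theorem. It is also connected: two of its points in a coordinate ball can be joined within the complex line through them, from which only countably many points have been removed.

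Let $y\in A^\circ$. By tameness, $y$ lies in a connected stratum $X'$, and then $A\subset A_{X'}$. From $X\subset A_{X'}$ we get $c\ge m(X')$. From $y\in A$ we get $m(X')\ge c$. So $A^\circ$ is covered by the connected strata $X'$ with $m(X')=c$. These are disjoint and open in $F_{\ge c}$, which contains $A$. Hence $A^\circ$ lies in only one of them. This one is $X$, since $X$ is open in $A$ and therefore meets $A^\circ$. Thus $A^\circ\subset X\subset A$, and $\overline X=A$.

(3) The boundary is closed because $X$ is open in $\overline X$. A connected stratum $X'\ne X$ with $m(X')=c$ is open in $F_{\ge c}$ and disjoint from $X$, so it is disjoint from $\overline X$. This gives the first equality. The second follows from $\overline{X'}\subset F_{\ge m(X')}$. Each set $\overline X\cap\overline{X'}$ in the union misses $X$, so it is nowhere dense in $\overline X$.

(4) The countably many analytic sets $\overline X$ cover $F$, so one of them equals $F$. The corresponding $X$ is open and dense, and no other connected stratum can be open.
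\end{proof}

The following consequence is due to \cite{CS,Fu} when $F$ is compact.

\begin{corollary}
Let $C$ be a component of the fixed locus of an energy complete $\C^*$-action. Then the cell $\{f\mid\lim_{\tau\to0}\tau f\in C\}$ has analytic closure.
\end{corollary}

\begin{proof}
Add a constant to $\mu$ so that $\mu|_C=1$. This preserves energy completeness, and the cell becomes a component of $\X_{-1}$.
\end{proof}

\section{Finiteness of the stratification}

In this section the action is tame. We call the stratification \emph{locally finite} if the connected strata form a locally finite family. A set is \emph{locally Zariski closed} if it is the difference of two analytic subsets of $F$.

\begin{theorem}\label{equiv}
The stratification is locally finite if and only if every stratum is locally Zariski closed. In this case all the sets $F_{\ge c}$ and $F_{>c}$ are analytic, and $F^{ss}$ is Zariski open.
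\end{theorem}

\begin{proof}
Assume local finiteness. Then $F_{\ge c}$, $F_{>c}$ and $\overline{\X_s}$ are locally finite unions of sets $\overline X$, so they are analytic. By Theorem \ref{main}(3), $\X_s=\overline{\X_s}\setminus F_{>\|s\|}$.

Conversely, let $\X_s=A_1\setminus A_2$ with $A_1,A_2$ analytic, and let $X$ be a component of $\X_s$. Then $\overline X\setminus X=\overline X\cap A_2$ is analytic. We prove by induction on $\dim A$ that the family $(X\cap A)_X$ is locally finite for every irreducible analytic set $A$. By Baire's theorem, $A\subset\overline X$ for some $X$ which meets $A$. So $A\setminus X$ is a proper analytic subset of $A$. Its irreducible components form a locally finite family, and the induction hypothesis applies to each. Finally take $A=F$.
\end{proof}

We shall use the following observation twice. Let $X\subset\X_s$ be a connected stratum and $x\in X\cap V_s^{ss}$. Then $T_xX$ contains $T_xV_s=(T_xF)^{T_s}$. Therefore
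\begin{equation}\label{weights}
\text{all the weights of $T_s$ on $T_xF/T_xX$ are non-zero.}
\end{equation}

\begin{theorem}\label{bound}
The number of connected strata of codimension $d$ is at most
$$\dim H^{2d}_K(F)\le\sum_{j=0}^db_{2j}(F)\,b_{2d-2j}(BK).$$
In particular, if the even Betti numbers of $F$ are finite, there are finitely many connected strata, and all are locally Zariski closed.
\end{theorem}

\begin{proof}
A $G$-invariant analytic set of pure codimension $d$ has a fundamental class in $H^{2d}_G(F)=H^{2d}_K(F)$. It is the usual fundamental class, taken in a finite dimensional holomorphic approximation of the Borel construction. By Theorem \ref{main}, we thus have a class $[\overline X]$ for each connected stratum of codimension $d$. We show that these classes are linearly independent.

Suppose that $\sum_{i=1}^na_i[\overline{X_i}]=0$, with distinct $X_i$ and all $a_i\ne0$. Number the $X_i$ so that $m(X_1)$ is minimal. By Theorem \ref{main}(3), the invariant open set
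$$F\setminus\Big((\overline{X_1}\setminus X_1)\cup\bigcup_{i>1}\overline{X_i}\Big)$$
contains $X_1$ as a closed submanifold. Restrict the relation to this set and then to $X_1$. We find that the equivariant Euler class of the normal bundle of $X_1$ vanishes. But let $X_1\subset\X_s$ and $x\in X_1\cap V_s^{ss}$. The image of this Euler class in the polynomial ring $H^*_{T_s}(\{x\})$ is the product of the weights in \eqref{weights}, which is not zero. This is a contradiction.

The displayed inequality follows from the spectral sequence of the Borel construction, since $BK$ is simply connected and has no odd cohomology.
\end{proof}

When all Betti numbers are finite, a related result is that there are only finitely many infinitesimal orbit types \cite[\S7.2]{Fr}.

The next criteria allow infinite topology. By Theorem \ref{tame}, $m(F)$ is the set of values of $\|\mu\|$ on the critical set of $\|\mu\|^2$.

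\begin{theorem}\label{criteria}
The stratification is locally finite in each of the following cases:
\begin{enumerate}
\item $F$ is weakly pseudoconvex, that is, it has a continuous plurisubharmonic exhaustion function;
\item $m(F)$ contains no infinite strictly decreasing sequence.
\end{enumerate}
In case {\rm(2)} it is equivariantly perfect: for $c\in m(F)$ the sequences
\begin{equation}\label{gysin}
0\to\prod_{m(X)=c}H_K^{j-2d(X)}(X)\to H^j_K(F_{\le c})\to H^j_K(F_{<c})\to0
\end{equation}
are exact. Moreover, in that case the Kirwan map $H^*_K(F)\to H^*_K(\mu^{-1}(0))$ is surjective.
\end{theorem}

Case (1) includes all Stein manifolds and all holomorphically convex manifolds. By Theorem \ref{bound}, case (2) includes all manifolds with finite even Betti numbers.

\begin{proof}
(1) By averaging, we may assume that the exhaustion $\rho$ is $K$-invariant. Fix a sublevel set $B$ of $\rho$ and a maximal torus $T\subset K$. Let $X$ be a connected stratum meeting $B$. Choose $f\in X\cap B$ such that $s=\xi(f)$ satisfies $T_s\subset T$.

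The function $\rho(e^{\zeta s}f)$ is subharmonic and independent of $\mathrm{Im}\,\zeta$. So $\rho(e^{ts}f)$ is convex in $t$. It has a finite limit at $+\infty$, hence does not increase. Thus $\pi_s(f)\in B$. Let $C$ be the component of the fixed locus of $T_s$ through $\pi_s(f)$. Then $X$ contains a non-empty open subset of $C$. As $\overline X$ is analytic, $C\subset\overline X$.

If $X$ and $X'$ give the same $C$, each meets the closure of the other. Then $X=X'$ by Theorem \ref{main}(3). By the slice theorem, only finitely many components of fixed loci of subtori of $T$ meet the compact set $B$. So only finitely many $X$ meet $B$.

(2) The set $W$ of points at which local finiteness fails is closed and $G$-invariant. Suppose that it is non-empty, and let $c$ be the least value of $m$ on $W$. Following the flow, we find a critical point $x\in W$ with $\|\mu(x)\|=c$. Let $X$ be its connected stratum. Apply Lemma \ref{loj} to a neighbourhood $U$ with $U\cap F_{\ge c}\subset X$.

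If the trajectory of $f\in U'$ avoids $\Sigma$, then $m(f)=c$ by Theorem \ref{tame}, so $f\in X$. Hence every other connected stratum meeting $U'$ meets $\Sigma$. But $\Sigma$ is compact and lies in $F_{<c}$, so it is disjoint from $W$. It therefore meets only finitely many connected strata. This contradicts $x\in W$.

For perfection we follow Atiyah--Bott and Kirwan. The set $m(F)$ is well ordered, so $F_{\le c}$ is open. The connected strata with $m(X)=c$ are the components of a closed submanifold of $F_{\le c}$. Write such a component as $X=GZ$ with $Z\subset\Z_s$. Proposition \ref{strata} and Lemma \ref{cell} give $H^*_K(X)=H^*_{K_s}(\pi_s(Z))$. The torus $T_s$ acts trivially on the connected manifold $\pi_s(Z)$, and by \eqref{weights} it fixes no non-zero normal vector of $X$ there. By \cite[Proposition 13.4]{AB}, these conditions imply that the equivariant Euler class of the normal bundle is not a zero divisor. So the Thom--Gysin sequence splits into the sequences \eqref{gysin}.

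We now show, by induction on $b\in m(F)\cup\{\infty\}$, that $H^*_K(F_{<b})\to H^*_K(F_{\le c})$ is onto for all $c<b$ in $m(F)$. If $b$ has an immediate predecessor, use \eqref{gysin}. Otherwise $F_{<b}$ is an increasing union of open sets $F_{\le c_n}$ with $c_0=c$. By induction, a class on $F_{\le c_0}$ extends to a compatible sequence of classes on the $F_{\le c_n}$. By Milnor's exact sequence, these come from a class on $F_{<b}$.

If $\mu^{-1}(0)\neq\emptyset$, take $b=\infty$ and $c=0$, and use the retraction of $F^{ss}$ onto $\mu^{-1}(0)$.
\end{proof}

\section{Examples}

In this section $G=\C^*$, $\p=\R$, and $v=1^\sharp$. By a \emph{pair} $(\eta,\chi)$ we mean a smooth closed semipositive $(1,1)$-form $\eta$ and a smooth function $\chi$, both $S^1$-invariant, with $\iota_v\eta=d^c\chi$. Pairs form a convex cone. If $\eta$ is positive, then $\chi$ is a moment map for it.

A holomorphic map $g:F\to\PP^1$ with $g(\tau f)=\tau^kg(f)$, $k>0$, defines a pair
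$$[g]=\Big(\frac1{2k}dd^c\log(1+|g|^2),\ \frac{|g|^2}{1+|g|^2}\Big),$$
whose form is understood as the pull-back of a Fubini--Study form. Our surfaces carry holomorphic functions $z,w$ of weights $0$ and $1$. We put $P=(\frac12dd^c(|z|^2+|w|^2),|w|^2)$.

\subsection{An energy complete action whose stratification is not locally finite}

\begin{theorem}\label{counter}
There is an energy complete $\C^*$-action on a simply connected K\"ahler surface, with moment map $\mu$, such that:
\begin{enumerate}
\item some point has no neighbourhood meeting only finitely many strata;
\item the semistable locus is not Zariski open;
\item one stratum, which has infinitely many components, has non-analytic closure;
\item for the moment map $\mu-\frac12$, the circle acts freely on the zero level and the stratification is locally finite, but the Kirwan map is not surjective.
\end{enumerate}
\end{theorem}

So in Theorem \ref{main} one cannot replace connected strata by strata, nor countable unions by locally finite ones.

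\begin{proof}
\emph{The surface.} Consider the infinite fan formed by the ray through $(0,1)$, the cones spanned by $(j+1,j)$ and $(j+2,j+1)$ for $j\ge0$, and their faces. Let $F_0$ be the corresponding smooth toric surface, and $z,w$ the standard characters. Put $h_j=w^{j+1}/z^j$. Then $F_0$ is covered by the chart $\{z\ne0\}\simeq\C^*\times\C$ and by charts $U_j\simeq\C^2$, $j\ge0$, with coordinates $(h_j,1/h_{j+1})$.

The functions $z,w$ are holomorphic on $F_0$. On $U_j$, the product of the two coordinates is $z/w$, and $h_i=h_j(z/w)^{j-i}$. Hence $w/z$ and all the $h_i$ are holomorphic maps $F_0\to\PP^1$. The fibre $\{z=0\}$ is an infinite chain of curves $L_0\cup L_1\cup\cdots$, on which $w/z=\infty$. Here $L_0\simeq\C$ has coordinate $w$. For $j\ge1$, $L_j\simeq\PP^1$ and $w=0$ on it. Let $\C^*$ act by $\tau(z,w)=(z,\tau w)$.

The curve $\C^*\times\{0\}$ meets no $U_j$, so it is closed in $F_0$. The fixed points $(1/n,0)$, $n\ge1$, therefore form a closed discrete set. For each $n$, blow up $(1/n,0)$. Then blow up, $2^n-1$ more times, the point where the strict transform of the line $\{z=1/n\}$ meets the latest exceptional curve. Call the resulting $\C^*$-surface $F$. It contains $U_0\simeq\C^2$ as the complement of an analytic subset, so it is simply connected.

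Let $D$ be the strict transform of $\C^*\times\{0\}$. Let $o_n$ be the fixed point on the strict transform of $\{z=1/n\}$. Put $g_{n,i}=w^i/(z-1/n)$ for $0\le i\le2^n$. The charts of the blow-ups have coordinates $(1/g_{n,i-1},g_{n,i})$ for $1\le i\le2^n$, and $(w,1/g_{n,2^n})$. So the $g_{n,i}$ are holomorphic maps $F\to\PP^1$. For $i\ge1$ they vanish on $D$ and at $o_k$ for $k\ne n$, and they equal $\infty$ at $o_n$.

\smallskip
\emph{The metric.} Put $R_n=2^{-n}\sum_{i=1}^{2^n}[g_{n,i}]$. For even $n$ put also
$$H_n=\log|w/z|-\sum_{k\text{ even},\ k\ne n}2^{-k}\log|z-1/k| .$$
This extends to a continuous map $F\to[-\infty,+\infty]$, which is pluriharmonic where it is finite. Indeed:
\begin{itemize}
\item near $\{z=0\}$ the sum is bounded above, so $H_n\to+\infty$;
\item near $\{z=1/k\}$, for even $k\ne n$, $H_n$ is $2^{-k}\log|g_{k,2^k}|$ plus a harmonic function of $z$;
\item elsewhere $H_n$ is locally $\log|w|$ plus a harmonic function of $z$.
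\end{itemize}
Let $\vartheta$ be a smooth non-decreasing function, equal to $0$ on $[-\infty,-1]$ and to $1$ on $[1,+\infty]$. Since $H_n$ is $S^1$-invariant and $vH_n=1$,
$$S_n=\big(\vartheta'(H_n)\,dH_n\wedge d^cH_n,\ \vartheta(H_n)\big)$$
is a pair on $F$. Its function equals $1$ at $o_k$ for even $k\ne n$. It vanishes at the other $o_k$ and on $D$.

Now set
$$(\omega,\mu)=P+[w/z]+\sum_{n\ge1}\delta_n\big([h_n]+R_n\big)+\sum_{n\text{ even}}\delta_nS_n .$$
Here the $\delta_n>0$ are strictly decreasing, $\sum\delta_n<\frac14$, and $\delta_n\to0$ so fast that the series converge in $C^\infty$ on compact sets. At every point of $F$, two of the maps $z,w,h_n,g_{n,i}$ $(n,i\ge1)$ have independent differentials. So $\omega$ is a K\"ahler form.

Put $b=\sum_{n\text{ even}}\delta_n$. Then $\mu\ge|w|^2$, and
\begin{gather*}
\mu|_D=0,\qquad\mu(o_k)=\delta_k\ \ (k\text{ odd}),\qquad\mu(o_k)=b\ \ (k\text{ even}),\\
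\mu<\tfrac12\ \text{ on }\{w=0,\ z\ne0\},\qquad\mu\ge1\ \text{ on }\{z=0\}.
\end{gather*}

\smallskip
\emph{Energy completeness.} A point with $w=0$ is fixed or lies on a compact invariant curve, so it has limits in both directions. Let $f$ be a point of $\{w\ne0\}\simeq\C\times\C^*$. Then $\lambda(1,f)=\infty$, because $\mu\ge|w|^2$. On the other hand $\lim_{\tau\to0}\tau f$ exists. It is the origin of $L_0$ if $z=0$, the point $o_k$ if $z=1/k$, and a point of $D$ otherwise.

\smallskip
\emph{The strata.} As $\mu\ge0$, we have $m(f)=\mu(\lim_{\tau\to0}\tau f)$ and $\xi(f)=-m(f)$. So on $\C\times\C^*$ the function $m$ depends only on $z$. It equals $\delta_k$ at $1/k$ for odd $k$, equals $b$ at $1/k$ for even $k$, is at least $1$ at $0$, and vanishes elsewhere. Looking near the point $(0,1)$, we obtain (1), (2) and (3).

Finally consider $\mu-\frac12$. Its zero level lies in $\C^*\times\C^*$, and consists of one free circle orbit over each $z\in\C^*$. The unstable points form the curve $\{zw=0\}$. Each irreducible component of this curve meets at most three connected strata, so the stratification is locally finite. We have $H^1_K(\mu^{-1}(\frac12))=H^1(\C^*)\ne0$, whereas $H^1_K(F)=0$ because $F$ is simply connected. This proves (4).
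\end{proof}

\begin{remark}
The strata of \cite{BT} record only the direction of $\xi(f)$, so for $G=\C^*$ there are at most three. By (2), they are not locally Zariski closed in our example. To see that they need not be locally finite, let $(\C^*)^2$ act on $F\times\C$ with moment map $(\mu(f),1+|u|^2)$. This action is energy complete. Its optimal vectors are $-(m(f),1)$, and different values of $m$ give different directions.
\end{remark}

\subsection{Actions which are not tame}

Tameness cannot be dropped from Theorems \ref{main} and \ref{bound}. In both examples below the action is $\tau(z,w)=(z,\tau w)$.

First let $F=\{(z,w)\in\C^2\mid w\ne0\text{ or }|z|<1\}$, with the pair $P$. Then $\X_0=\{|z|<1\}$ is connected, and its closure is not analytic. So the open subset $X\subset A_X$ of Corollary \ref{hull} need not be dense.

Next let $F=\C\times\C^*$, and let $(z_n)$ be a dense sequence of distinct points of $\C$. Take the pair $P+\sum\delta_n[w/(z-z_n)]$, with $\delta_n>0$ strictly and sufficiently rapidly decreasing. Letting $w\to0$, we find that $m=\delta_n$ on $\{z=z_n\}$ and $m=0$ elsewhere. This $F$ is Stein and has finite Betti numbers. Yet $\xi$ takes infinitely many values on every non-empty open set, and the analytically semistable locus is dense with empty interior.

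\end{document}
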